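\documentclass[11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\val}{\mathrm{val}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MC}{\textsc{Max Cut}}
\newcommand{\EDS}{\textsc{Edge Dominating Set}}
\newcommand{\EQC}{\textsc{Equitable Coloring}}
\newcommand{\CDS}{\textsc{Capacitated Dominating Set}}
\newcommand{\BDD}{\textsc{Bounded Degree Deletion}}

\begin{document}

\title{Faster and Deterministic Approximation Schemes\\ for Clique-Width and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lampis gave randomized approximation schemes, typically running in time
$(\log n/\eps)^{O(w)}n^{O(1)}$, for five problems that are hard to solve exactly
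when parameterized by the clique-width $w$. We give deterministic schemes for all
five, and for four of them we remove $n$ from the base of the exponential. In
particular, \MC\ can be approximated within $1+\eps$ in time
$(1/\eps)^{O(w)}n^{O(1)}$. Our method for \MC\ also applies to more general
widths. It gives a scheme with running time $2^{\mathrm{poly}(r/\eps)}n^{O(1)}$
for rank-width $r$, and a PTAS for graphs given with a decomposition of bounded
mim-width, which covers permutation, circular-arc and trapezoid graphs.
\end{abstract}

\section{Introduction}

Many dynamic programs over a clique-width expression with $w$ labels keep a
counter for each label, and so take time $n^{O(w)}$. Lampis \cite{Lampis}
proposed to round the counters to powers of $1+\delta$. This led to approximation
schemes with running time $(\log n/\eps)^{O(w)}n^{O(1)}$ for several W[1]-hard
problems, of which \MC\ is the leading example.

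The logarithm in this bound has two sources: a counter can have $\log n$ orders
of magnitude, and rounding errors accumulate even in a tree of depth $\log n$.
Its effect is that, for fixed $\eps$, the dependence on the parameter is
$2^{O(w\log w)}$. We show that neither the logarithm nor the use of randomness is
necessary.

\begin{theorem}[partial statement]
Given a clique-width expression with $w$ labels, a $(1+\eps)$-approximation for
\MC\ can be computed deterministically in time $(1/\eps)^{O(w)}n^{O(1)}$.
\end{theorem}
\setcounter{theorem}{0}

For fixed $\eps$ this is single-exponential in $w$, so it is a PTAS even for
$w=O(\log n)$. For $\eps=n^{-2}$ it recovers the exact $n^{O(w)}$ bound of Fomin
et al.~\cite{FGLS}. Hence the exponent cannot be lowered to $o(w)$ without
obtaining an exact $n^{o(w)}$ algorithm.

\subsubsection*{Paper overview:}
Section~\ref{sec:tools} develops two tools, and Section~\ref{sec:algs} gives the
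algorithms. Both tools pass \emph{prices} down the decomposition. A price records
how much the rest of the graph would gain from a decision taken at a vertex.

For \MC, the price of a vertex is a sum of contributions made along its path from
the root. We keep these sums in a small randomized data structure, which we call
a sketch. The algorithm never draws the random bits of the sketch. It computes
exact expectations over them, and so it cannot be misled by a lucky sequence of
roundings. Expectations are enough because the cut size is multilinear and the
two subtrees of a node evolve independently. Theorem~\ref{thm:sketch} turns any
accurate sketch into a deterministic approximation scheme, and it then remains to
design a sketch for each width.

The two domination problems involve matchings, whose size is not multilinear.
Here we cut a balanced decomposition into blocks of about $\log w+\log\log n$
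levels (for fixed $\eps$). Rounded counters are used only inside a block, and
different blocks communicate through prices. A matched pair then suffers rounding
errors in only one block (Theorem~\ref{thm:tokens}).

\subsubsection*{Summary of results:}
The problems are defined in Section~\ref{sec:algs}. The approximation guarantees
in our first theorem are those of \cite[Theorem~1]{Lampis}.

\begin{theorem}\label{thm:cw}
Let $G$ be an $n$-vertex graph given with a clique-width expression with $w$
labels, and let $\eps\in(0,\frac12]$. The following tasks have deterministic
algorithms with the stated running times, up to a factor $n^{O(1)}$.
\begin{itemize}
\item \MC: find a cut of size at least $\OPT/(1+\eps)$, in time
$(1/\eps)^{O(w)}$.
\item \EDS: find a solution of size at most $(1+\eps)\OPT$, in time
$(\frac{\log w}{\eps})^{O(w)}$.
\item \EQC: given $k$, report correctly that there is no equitable $k$-coloring,
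or find a proper $k$-coloring whose class sizes are within a factor $1+\eps$ of
each other, in time $(1/\eps)^{O(k)}2^{O(kw)}$.
\item \CDS: find at most $\OPT$ vertices that dominate, within their capacities,
all but at most $\eps n$ vertices, in time $(\frac{\log w}{\eps})^{O(w)}$.
\item \BDD: given $\Delta$, find at most $\OPT$ vertices whose deletion leaves
maximum degree at most $(1+\eps)\Delta$, in time $(\frac{\log n}{\eps})^{O(w)}$.
\end{itemize}
\end{theorem}

For \MC, \EDS\ and \CDS\ the previous bound was $(\frac{\log n}{\eps})^{O(w)}$,
with randomization. The other two items are more modest. For \BDD\ we only remove
the randomness. For \EQC, the bound stated in \cite{Lampis} is
$(\frac{\log n}{\eps})^{O(k)}2^{kw}$, while the clique-width algorithm described
there takes time $(\frac{\log n}{\eps})^{O(kw)}$. We remove the logarithm, but
our constant in front of $kw$ is larger than in the stated bound.

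\begin{theorem}\label{thm:rw}
A cut of size at least $\OPT/(1+\eps)$ can be found deterministically
\begin{itemize}
\item in time $2^{O(r^3/\eps^4)}n^{O(1)}$ in a graph of rank-width $r$, with no
decomposition given;
\item in time $n^{O(k^2/\eps^4)}$ in a graph given with a decomposition of
mim-width $k\ge1$.
\end{itemize}
\end{theorem}

Decompositions of constant mim-width can be found in polynomial time for
interval, permutation, circular-arc and trapezoid graphs \cite{BV}. These
classes, all of unbounded clique-width, therefore admit a PTAS for \MC.

\subsubsection*{Previous work:}
To our knowledge, the clique-width bounds of \cite{Lampis} have not been improved
before. Dreier, Ganian and Hamm \cite{DGH} extended the rounding approach to a
deterministic meta-theorem by using balanced expressions. The exponent in their
running time is a computable function of the width and the formula. Balancing an
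ordinary expression can increase the number of labels exponentially. Courcelle
and Twigg \cite{CT} avoid this by allowing several labels per vertex, and our
Lemmas~\ref{lem:balance} and~\ref{lem:ports} are a version of their idea. Our
algorithm for \BDD\ is a routine combination of that idea with rounding.

For rank-width $r$, passing to a clique-width expression \cite{OS} and applying
\cite{Lampis} takes time $(\log n/\eps)^{2^{O(r)}}n^{O(1)}$.
Theorem~\ref{thm:rw} removes one exponential from this bound. DeHaan and Lee
\cite{DL} recently gave a randomized $n^{O(r/\eps^2)}$ scheme, which is not FPT
but handles all Boolean 2-CSPs. They, and independently Ahmadzadeh and Alimi
\cite{AA}, also obtained schemes for interval graphs, by deleting a few edges so
that the width becomes bounded. On interval graphs the EPTAS of \cite{AA} is
faster than our scheme. We know of no earlier PTAS for bounded mim-width, or even
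for permutation graphs, where \MC\ is NP-hard \cite{FMOS}.

The proof of Theorem~\ref{thm:sketch} uses an exchange argument in which one side
of a cut responds to the optimum and the other side responds to the first. This
argument appears in \cite{DL}, as does the sharing of samples among vertices with
overlapping neighborhoods. Sampling for \MC\ goes back to the schemes for dense
graphs \cite{AKK}. Our contribution is to compress the accumulated prices, so
that the recursion becomes a small dynamic program. We analyze our sketches by
martingale arguments of the kind used for approximate counters \cite{Morris} and
for sampling against an adaptive adversary \cite{BY}. Theorem~\ref{thm:tokens}
uses Baker's shifting \cite{Baker}, and the classical principle that prices are
adequate for a sum of many small non-convex sets \cite{Starr}.

\section{Definitions and Preliminaries}

The graph $G=(V,E)$ is simple and unweighted, with $n\ge2$ vertices and $m$
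edges. We write $d(v)=|N(v)|$, $N(A)=\bigcup_{v\in A}N(v)$ and
$x^+=\max\{x,0\}$. Logarithms are binary, and the \emph{scale} of a positive
integer $x$ is $\lfloor\log x\rfloor$. We assume that $1/\eps$ is an integer and
that $2\le w\le n$. We use three standard facts. The first is Sudakov's
inequality \cite{LT} and the second is the minimax theorem.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item\label{f:sud} If $y_1,\dots,y_N\in\mathbb R^a$ have pairwise Euclidean
distances at least $\theta$, and $g$ is a standard Gaussian vector, then
$\E\max_i\ip{g}{y_i}=\Omega(\theta\sqrt{\log N})$.
\item\label{f:mm} If the maximum of finitely many affine functions is at least
$\gamma$ everywhere on $[0,1]^a$, then so is some convex combination of them.
\item\label{f:part} The integer $N$ has $2^{O(\sqrt N)}$ partitions.
\end{enumerate}
\end{lemma}

\subsubsection*{Graph widths}
A \emph{decomposition tree} of $G$ is a rooted full binary tree whose leaves are
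the vertices of $G$. Let $V_t$ be the set of leaves below a node $t$, and put
$D_t(v)=|N(v)\setminus V_t|$ for $v\in V_t$. The \emph{cut graph} of $t$ is the
bipartite graph formed by the edges between $V_t$ and $V\setminus V_t$. Two
vertices of $V_t$ are in the same \emph{class} of $t$ if they have the same
neighbors outside $V_t$. Each class of a node lies inside a class of its parent.

The union operations of a clique-width expression \cite{CO} with $w$ labels form
a decomposition tree in which every node has at most $w$ classes. We need nothing
else about clique-width. The \emph{rank-width} \cite{OS} of a decomposition tree
is the largest $\mathbb F_2$-rank of the bipartite adjacency matrix of a cut
graph. Its \emph{mim-width} \cite{Vat} is the largest size of an induced matching
in a cut graph. The widths of $G$ are the minima over all trees. If $G$ has
rank-width $r$, a tree of rank-width at most $3r+1$ can be found in time
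$O(8^rn^4)$ \cite{Oum}.

Fix a decomposition tree. A \emph{piece} is a pair $(a,b)$, where $a$ is a node
and $b$ is either $\bot$ or a descendant of $a$ at distance at least two. It
stands for the set $V_a\setminus V_b$, where $V_\bot=\emptyset$. If $b$ is a
child of $a$ with sibling $b'$, we read $(a,b)$ as another name for $(b',\bot)$.
Let $c$ be a proper descendant of $a$ which, if $b\ne\bot$, is also a proper
ancestor of $b$. Then the piece $(a,b)$ \emph{splits at $c$} into $(a,c)$ and
$(c,b)$. There are $O(n^2)$ pieces. A \emph{split tree} is a decomposition tree
obtained from the piece $V$ by repeated splitting.

\begin{lemma}\label{lem:balance}
Given positive vertex weights $\omega$, one can find in polynomial time a split
tree in which $\omega(Y)\le2^{-\lfloor h/8\rfloor}\omega(X)$ whenever $Y$ is an
internal node at distance $h$ below $X$. In particular, its height is
$O(\log(\omega(V)/\min_v\omega(v)))$.
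\end{lemma}

\begin{proof}
We describe one phase, applied to a piece $(a,b)$ of weight $W$ with at least two
vertices. If $b\neq\bot$, the piece consists of the subtrees hanging off the path
from $a$ to $b$. With at most two splits we isolate the weighted median
$(a',\bot)$ of these subtrees, and the other parts have weight at most $W/2$. If
$b=\bot$, let $a'=a$. If $\omega(V_{a'})>W/2$, take a lowest node $c$ in the
subtree of $a'$ with $\omega(V_c)>W/2$. Split at $c$ unless $c=a'$, and then split
$(c,\bot)$ at a child of $c$ unless $c$ is a leaf.

After at most four splits, every part is a single vertex or has weight at most
$W/2$. We recurse on the parts. The lemma follows because any eight consecutive
edges of a downward path contain a complete phase. \qed
\end{proof}

Suppose that every node has at most $w$ classes. A piece $X=(a,b)$ has at most
$2w$ \emph{ports} $(I,O)$. These are $(A\cap X,\,N(A)\setminus V_a)$ for each
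class $A$ of $a$, and $(N(B)\cap X,\,B)$ for each class $B$ of $b$. We call $I$
the \emph{inner set} of the port. A set is \emph{simple in $X$} if it is a
(possibly empty) union of inner sets of $X$.

\begin{lemma}\label{lem:ports}
\begin{enumerate}
\item\label{p:cut} The sets $I\times O$ partition the edges with exactly one end
in $X$.
\item\label{p:res} If $X$ splits into $X_1,X_2$ and $J$ is simple in $X$, then
$J\cap X_i$ is simple in $X_i$.
\item\label{p:join} If $X$ splits into $X_1,X_2$, the edges between them form a
union of at most $w$ sets $J_1\times J_2$, with $J_i$ simple in $X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \ref{p:cut} follows from the definition of a class. For the others we may
ignore the renaming convention: if $b$ is a child of $a$, the inner sets that the
definition would give for $(a,b)$ are unions of classes of $b'$.

Let $X_1=(a,c)$ and $X_2=(c,b)$. For a class $A$ of $a$, the set $A\cap X_1$ is
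an inner set of $X_1$, and $A\cap V_c$ is a union of classes of $c$. For a class
$B$ of $b$, the set $N(B)\cap X_2$ is an inner set of $X_2$, and
$N(B)\cap X_1=N(C)\cap X_1$ for the class $C\supseteq B$ of $c$. This proves item
\ref{p:res}. For item \ref{p:join}, take the sets
$(N(C)\cap X_1)\times(C\cap X_2)$ over the classes $C$ of $c$. \qed
\end{proof}

\section{Sketches and Priced Tables}\label{sec:tools}

Section~\ref{sec:algs} uses this section only through its definitions and
Theorems~\ref{thm:sketch} and~\ref{thm:tokens}.

\subsection{Sketches}

Fix a decomposition tree, of any height. For a non-root node $s$, let $s'$ be its
sibling. For $v\in V_s$ and $z\in[-1,1]^{V_{s'}}$ put
\[
L_s(v)=|N(v)\cap V_{s'}|,\qquad m_s=\sum_{v\in V_s}L_s(v),\qquad
F_s(z)(v)=-\sum_{u\in N(v)\cap V_{s'}}z_u .
\]
The numbers $L_s(v)$ along the path from the root to $v$ add up to $d(v)$.

\begin{definition}
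A \emph{sketch} consists of the following finite, rational data.
\begin{enumerate}
\item A set $\Sigma_t$ of \emph{states} for every node $t$. The root has one
state.
\item For every node $s$ with parent $t$, a set $B_s\subseteq\mathbb Q^{V_s}$ of
\emph{updates}, and a distribution $P_s(\sigma,b)$ on $\Sigma_s$ for all
$\sigma\in\Sigma_t$ and $b\in B_s$.
\item An \emph{estimate} $\pi_v(\sigma)\in\mathbb Q$ for every leaf $v$ and
$\sigma\in\Sigma_v$.
\end{enumerate}
A \emph{policy} chooses, for every internal node $t$ and $\sigma\in\Sigma_t$, an
update for each child of $t$. A \emph{run} of the policy proceeds downwards. If
$t$ is in state $\sigma_t$, each child $s$ receives the chosen update $b_s$ and
independently draws its state $\sigma_s$ from $P_s(\sigma_t,b_s)$.
\end{definition}

The estimate at a leaf is meant to approximate the sum of the updates above it.
For a run started at a node $t$, define the error vector $R^t\in\mathbb Q^{V_t}$ by
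\[
R^t(v)=\pi_v(\sigma_v)-\sum_{s:\ v\in V_s\subsetneq V_t}b_s(v).
\]
We write $R$ when $t$ is the root.

\begin{definition}
A sketch is \emph{$\eta$-accurate} if
\begin{enumerate}
\item[(A1)] for every non-root $s$ and $z\in[-1,1]^{V_{s'}}$ there is $b\in B_s$
with $\|b-F_s(z)\|_1\le\eta m_s$;
\item[(A2)] $\E\|R\|_1\le\eta m$ for every policy.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:sketch}
Given an $\eta$-accurate sketch, a cut of size at least $(1-6\eta)\OPT$ can be
found deterministically, in time polynomial in $n$ and in the length of the
explicit description of the sketch.
\end{theorem}

\begin{proof}
Encode a cut by $x\in\{-1,1\}^V$. Let $f_t(x)=-\sum_{uv\in E(G[V_t])}x_ux_v$, and
write $f$ when $t$ is the root. The cut has size $(m+f(x))/2$. A run defines a
cut: set $x_v=1$ if $\pi_v(\sigma_v)\ge0$, and $x_v=-1$ otherwise.

\smallskip\noindent\emph{The policy.}
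We construct a policy $\alpha$ from the leaves up. For its run started at $t$ in
state $\sigma$, we compute
\[
\mu_t(\sigma)=\E[x|_{V_t}],\qquad \Phi_t(\sigma)=\E f_t(x),\qquad
U_t(\sigma)=\E\bigl[f_t(x)+\ip{R^t}{x|_{V_t}}\bigr].
\]
At a leaf, $U_v(\sigma)=|\pi_v(\sigma)|$. Let $t$ be internal and denote its
children by $1$ and $2$. Fix $\sigma$ and updates $b_1,b_2$. Let
$\bar\mu_i,\bar\Phi_i,\bar U_i$ be the averages of $\mu_i,\Phi_i,U_i$ under
$P_i(\sigma,b_i)$, and define
\[
\Gamma(y_1,y_2)=\ip{F_1(y_2)}{y_1}-\ip{b_1}{y_1}-\ip{b_2}{y_2}.
\]
Note that $\ip{F_1(y_2)}{y_1}=\ip{F_2(y_1)}{y_2}$ is the contribution to $f_t$ of
the edges between the two children. The two subtrees evolve independently, so
choosing $b_1,b_2$ results in $\mu_t(\sigma)=(\bar\mu_1,\bar\mu_2)$ and
\[
\Phi_t(\sigma)=\bar\Phi_1+\bar\Phi_2+\ip{F_1(\bar\mu_2)}{\bar\mu_1},\qquad
U_t(\sigma)=\bar U_1+\bar U_2+\Gamma(\bar\mu_1,\bar\mu_2).
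\]
The policy $\alpha$ chooses a pair that maximizes $U_t(\sigma)$. If $Q$ is the
product of all denominators in the sketch, all these numbers have denominators
dividing $Q^{O(n)}$. The computation therefore takes polynomial time.

\smallskip\noindent\emph{Its value.}
Let $x^*$ be a maximum cut. At an internal node $t$, write $x_1^*,x_2^*$ for its
restrictions to the children. For the analysis, define a second policy $\beta$.
In state $\sigma$ it uses (A1) to choose first $b_1$ close to $F_1(x_2^*)$, and
then $b_2$ close to $F_2(\bar\mu_1)$. Here $\bar\mu_1$ is the average, under
$P_1(\sigma,b_1)$, of the vectors $\mu_1$ computed for $\alpha$. Let
$U_t^*(\sigma)=f_t(x^*)+\E\ip{R^t}{x^*|_{V_t}}$, where the run follows $\beta$
from $(t,\sigma)$. We claim that for all $t$ and $\sigma$,
\begin{equation}\label{eq:U}
U_t(\sigma)\ge U_t^*(\sigma)-4\eta\,|E(G[V_t])|.
\end{equation}
At a leaf this says $|\pi_v(\sigma)|\ge\pi_v(\sigma)x_v^*$. At an internal node,
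take the updates $b_1,b_2$ chosen by $\beta$. Then
\[
U_t(\sigma)\ge\bar U_1+\bar U_2+\Gamma(\bar\mu_1,\bar\mu_2),\qquad
U_t^*(\sigma)=\bar U^*_1+\bar U^*_2+\Gamma(x_1^*,x_2^*),
\]
where $\bar U_i$ and $\bar U_i^*$ are averages under the same distribution. By
bilinearity,
\[
\Gamma(\bar\mu_1,\bar\mu_2)-\Gamma(x_1^*,x_2^*)
=\ip{F_1(x_2^*)-b_1}{\bar\mu_1-x_1^*}+\ip{F_2(\bar\mu_1)-b_2}{\bar\mu_2-x_2^*}
\ge-4\eta m_1 .
\]
Since $m_1=m_2$ counts the edges between the children, (\ref{eq:U}) follows by
induction. Apply (\ref{eq:U}) at the root, and apply (A2) to both policies. The
cut defined by $\alpha$ satisfies $\E f(x)\ge f(x^*)-6\eta m$. As $\OPT\ge m/2$,
its expected size is at least $\OPT-3\eta m\ge(1-6\eta)\OPT$.

\smallskip\noindent\emph{Extracting a cut.}
We use conditional expectations. Maintain a set of nodes $t$, with fixed states
$\sigma_t$, whose sets $V_t$ partition $V$. Initially this set contains only the
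root. The conditional expectation of $f(x)$ is
$\sum_t\Phi_t(\sigma_t)-\sum_{uv}\E[x_u]\,\E[x_v]$, where the last sum is over
edges between different parts and the means are read from the vectors
$\mu_t(\sigma_t)$. Replace an internal node by its children, giving them a pair of
states that maximizes this quantity. By averaging, it does not decrease. When
only leaves remain we have the required cut. \qed
\end{proof}

\subsection{Priced Tables}

The second tool concerns an abstract matching problem.

\begin{definition}
A \emph{token system} on $G$ consists of a list
$\Lambda_v\subseteq\{0,\dots,n\}^3$ for each vertex, and a symmetric
\emph{compatibility} relation on the colors $1,2,3$. An \emph{assignment} $x$ on
$X\subseteq V$ chooses $x_v\in\Lambda_v$ for each $v\in X$ and places $x_v(i)$
tokens of color $i$ on $v$. Every edge of $G[X]$ must have an end that carries a
token. Two tokens can be matched if their vertices are adjacent and their colors
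are compatible. We write $|x|$ for the number of tokens and $\nu(x)$ for the size
of a maximum matching of tokens.
\end{definition}

\begin{theorem}\label{thm:tokens}
Suppose we are given a token system, a clique-width expression with $w$ labels,
and $\eta\in(0,\frac12]$. In time $(\frac{\log w}{\eta})^{O(w)}n^{O(1)}$ one can
deterministically compute a family of assignments on $V$ with the following
property. For every assignment $x^*$ on $V$, some member $x$ has as many tokens of
each color as $x^*$ and satisfies $\nu(x)\ge\nu(x^*)-\eta|x^*|$.
\end{theorem}

The rest of this subsection proves the theorem. Let $H=O(\log n)$ bound the
height in Lemma~\ref{lem:balance} for weights that are at least $1/n$ and have sum
at most $3n^2+1$. Let $K=\lceil5/\eta\rceil$, let $h$ be the least multiple of $8$
with $2^{h/16}\ge18wHK$, and let $\delta=1/(K^2h)$.

\subsubsection*{Dynamic Program}
The table of a piece $X$ is indexed by types, prices and demands.

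The \emph{type} of an assignment on $X$ records the number of tokens of each
color, and which inner sets have a token on every vertex. Suppose that $Y$ lies
below $X$ in a split tree, and that we replace the restriction of an assignment to
$Y$ by another of the same type. By Lemma~\ref{lem:ports}(\ref{p:cut}) the result
is still an assignment on $X$, and by Lemma~\ref{lem:ports}(\ref{p:res}) its type
is unchanged. We use this without further mention.

A \emph{slot} is a port together with a color, so there are at most $q=6w$ slots.
A token belongs to the slot if it has that color and lies in the inner set. A
\emph{price} on $X$ is a function
$\pi:X\times\{1,2,3\}\to\{0,\frac1K,\dots,1\}$ such that
$\{v:\pi(v,i)\ge\lambda\}$ is simple for all $i$ and all $\lambda>0$. Equivalently,
each slot gets a value and each token gets the largest value of its slots. Thus
there are at most $(K+1)^q$ prices. They are closed under pointwise maximum, and
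under restriction to the parts of a split. For a matching $M$ of the tokens of
$x$, let
\[
\val_\pi(x,M)=|M|+\text{the total price of the unmatched tokens}.
\]

A \emph{demand} is a non-negative integer vector $y$, indexed by the slots, with
$\|y\|_1\le3n^2$. It is \emph{round} if $y=2^iz$ for some integer $i\ge0$ and
integer vector $z$ with $\|z\|_1\le2q/\delta$. There are
$O(\log n)\binom{2q/\delta+q}{q}\le(1/\delta)^{O(w)}\log n$ round demands. For
every demand $y$ there is a round demand $y'$ with
\begin{equation}\label{eq:round}
y'\le y\qquad\text{and}\qquad\|y-y'\|_1\le\delta\|y\|_1 .
\end{equation}
Indeed, take the least $i\ge0$ with $\|y\|_1\le2^{i+1}q/\delta$, and round each
coordinate down to a multiple of $2^i$. Nothing is lost if $i=0$, and otherwise
the loss is at most $2^iq<\delta\|y\|_1$.

Given $x$ and $y$, add for each slot $p$ exactly $y_p$ dummy tokens of price $0$,
which can be matched precisely to the tokens of $x$ in $p$. Let $\val_{\pi,y}(x)$
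be the maximum of $\val_\pi$ over matchings of the enlarged set of tokens. It can
be computed by maximum-weight matching.

We compute a table $\mathcal T_X$ for \emph{every} piece, in order of size. For a
single vertex the table is its whole list. Otherwise, the \emph{candidates} are
the assignments on $X$ of the form $x_1\cup x_2$, where $X$ splits into $X_1,X_2$
and $x_i\in\mathcal T_{X_i}$. For each type, price $\pi$ and round demand $y$, we
keep a candidate of that type that maximizes $\val_{\pi,y}$, if there is one. The
output is $\mathcal T_V$.

This takes time $(h/\eta)^{O(w)}n^{O(1)}$, where
$h=O(\log w+\log\log n+\log\frac1\eta)$. If $\log n\le w^2$, then
$\log\log n\le2\log w$. Otherwise $w<\sqrt{\log n}$, and
$(\log\log n)^{O(w)}\le n^{O(1)}$. In both cases the running time is as claimed.

\subsubsection*{Analysis}
Fix $x^*$ and a maximum matching $M^*$ of its tokens, and let $N=|x^*|$. Let
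$\omega(v)$ be $1/n$ plus the number of tokens of $x^*$ on $v$, and take the split
tree given by Lemma~\ref{lem:balance}. The algorithm need not know this tree,
since it considers all splits.

The \emph{apex} of a matched pair is the lowest node containing both of its
vertices. Mark the depths in one residue class modulo $Kh$. Delete from $M^*$
every pair whose apex has a depth $i$ such that one of $i+1,\dots,i+h$ is marked.
By averaging, we can choose the class so that at most $|M^*|/K$ pairs are deleted.
Let $M^\circ$ be the remaining matching, $M_X^\circ$ the set of its pairs inside
$X$, and $c_A$ the number of its pairs with apex $A$.

The \emph{boundary nodes} are the root, the leaves and the nodes at marked depths.
The \emph{parts} of an internal boundary node $X$ are the highest boundary nodes
strictly below it; they partition $X$. The \emph{block} of $X$ consists of the
nodes from $X$ down to its parts, excluding the parts. A block has at most $Kh$
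levels, and every internal node lies in exactly one block. Define
\[
\loss(X)=\sum_A\Bigl(\frac{4c_A}{K}+\frac{\omega(A)}{HK}\Bigr),
\]
where $A$ ranges over the internal nodes of the subtree rooted at $X$.

\begin{lemma}\label{lem:block}
For every boundary node $X$ and every price $\pi$ on $X$, there are
$x\in\mathcal T_X$, of the same type as $x^*|_X$, and a matching $M$ with
$\val_\pi(x,M)\ge\val_\pi(x^*|_X,M_X^\circ)-\loss(X)$.
\end{lemma}

\begin{proof}
The statement is trivial for leaves. Let $X$ be internal, and assume the statement
for its parts. Let $c=\sum_Ac_A$, with the sum over the block of $X$.

Consider a node $A$ of the block. By Lemma~\ref{lem:ports}(\ref{p:join}), its
$c_A$ pairs can be divided into at most $9w$ non-empty \emph{groups}, according to
a set $J_1\times J_2$ containing the pair and the colors of its two tokens. A
group has two \emph{sides}, each consisting of a set $J_i$ and a color. A token
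\emph{fits} a side if it has that color and lies in that set. Any token fitting
one side of a group can be matched with any token fitting the other. For a side
$\rho$, let $c_\rho$ be the size of its group.

\smallskip\noindent\emph{Step 1: a distribution for each part.}
An \emph{option} for a part $Y$ consists of an entry of $\mathcal T_Y$ with the
type of $x^*|_Y$, a matching of its tokens, and an allocation of some unmatched
tokens to sides that they fit. Let $y_{Y,\rho}$ be the number of tokens allocated
to $\rho$. Let $u_Y$ be the size of the matching plus the total price $\pi$ of the
tokens that are neither matched nor allocated. Define $y_Y^*$ and $u_Y^*$ in the
same way from $x^*|_Y$ and $M_Y^\circ$, allocating the tokens of each group to
their own sides. Then
\begin{equation}\label{eq:star}
\val_\pi(x^*|_X,M_X^\circ)=c+\sum_Yu_Y^*,\qquad\sum_Yy^*_{Y,\rho}=c_\rho,\qquad
\sum_Y\|y_Y^*\|_1=2c .
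\end{equation}

Let $\lambda$ give each side a value in $[0,1]$, and let $\lambda'$ be $\lambda$
rounded down to multiples of $1/K$. Give a token in $Y$ the price $\pi'$ equal to
the maximum of $\pi$ and of $\lambda'_\rho$ over the sides that it fits. By
Lemma~\ref{lem:ports}(\ref{p:res}), $\pi'$ is a price on $Y$. Also
$\val_{\pi'}(x^*|_Y,M_Y^\circ)\ge u_Y^*+\ip{\lambda'}{y_Y^*}$. Apply the induction
hypothesis to $\pi'$, and allocate each unmatched token with $\pi'>\pi$ to a side
that attains its price. This gives an option with
$u_Y+\ip{\lambda'}{y_Y}\ge u_Y^*+\ip{\lambda'}{y_Y^*}-\loss(Y)$. Since $y_Y\ge0$,
\[
u_Y+\ip{\lambda}{y_Y-y_Y^*}\ge u_Y^*-\loss(Y)-\|y_Y^*\|_1/K .
\]
Such an option exists for every $\lambda$. By Lemma~\ref{lem:facts}(\ref{f:mm}),
some distribution on options satisfies this inequality in expectation for all
$\lambda$ at once. Minimizing over $\lambda$ gives
\begin{equation}\label{eq:mix}
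\E u_Y-\sum_\rho(y^*_{Y,\rho}-\E y_{Y,\rho})^+\ge u_Y^*-\loss(Y)-\|y_Y^*\|_1/K .
\end{equation}
If $Y$ is a leaf, we take the option defined by $x^*$ with probability one. This
also satisfies (\ref{eq:mix}).

\smallskip\noindent\emph{Step 2: combining the parts.}
Draw the options independently, and let $Z_\rho=\sum_Yy_{Y,\rho}$. For each group,
with sides $\rho$ and $\rho'$, form $\min\{c_\rho,Z_\rho,Z_{\rho'}\}$ pairs of
allocated tokens. We obtain an assignment on $X$ with the type of $x^*|_X$, and a
matching with at most $c$ pairs between different parts. Their value is at least
$\sum_Yu_Y+c-\sum_\rho(c_\rho-Z_\rho)^+$. Moreover,
\[
\E(c_\rho-Z_\rho)^+\le\sum_Y(y^*_{Y,\rho}-\E y_{Y,\rho})^++\sqrt{\Var Z_\rho}.
\]
Let $\rho$ be a side of a group with apex $A$. Only non-leaf parts $Y$ below $A$
contribute to $\Var Z_\rho$. By the definition of $M^\circ$ they are more than $h$
levels below $A$, so $\omega(Y)\le2^{-h/8}\omega(A)$. The type fixes the number of
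tokens, so $0\le y_{Y,\rho}\le\omega(Y)$. Hence
$\Var Z_\rho\le\sum_Y\omega(Y)^2\le2^{-h/8}\omega(A)^2$. There are at most $18w$
sides for $A$, so their standard deviations add up to at most $\omega(A)/(HK)$. By
(\ref{eq:star}) and (\ref{eq:mix}), some outcome has value at least
\begin{equation}\label{eq:outcome}
\val_\pi(x^*|_X,M_X^\circ)-\sum_Y\loss(Y)-\frac{2c}K
-\sum_{A\text{ in the block}}\frac{\omega(A)}{HK}.
\end{equation}

\smallskip\noindent\emph{Step 3: moving into the table.}
Starting from this outcome, process the nodes $A$ of the block from the bottom up.
When we reach $A$, the current assignment restricts to a table entry on each
child, so its restriction to $A$ is a candidate. Suppose that $e_A$ current pairs
have exactly one token in $A$. Give each of them the slot formed by the port
containing its edge and the color of that token. This defines a demand $y$ with
$\|y\|_1=e_A$. Take $y'$ as in (\ref{eq:round}), and break at most $\delta e_A$
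pairs so that the demand becomes $y'$. The value drops by at most $\delta e_A$.

The outside partner of a remaining pair can be matched to every token of its slot,
so these partners can act as the dummy tokens. Replace the assignment on $A$ by
the entry kept for its type, $\pi|_A$ and $y'$, and use that entry's optimal
matching. The total value does not decrease, because a partner that is released
has non-negative price.

In this operation, a token outside $A$ keeps its partner, becomes unmatched, or
exchanges one partner in $A$ for another. So the number of pairs leaving a node
that contains $A$, or is disjoint from $A$, does not grow. It follows that the
numbers $e_A$ on one level add up to at most $2c$. Step 3 thus loses at most
$Kh\cdot2c\delta=2c/K$, and it ends with an entry of $\mathcal T_X$. Together with
(\ref{eq:outcome}), this proves the lemma. \qed
\end{proof}

Apply the lemma at the root with $\pi=0$. We get an entry $x$ with the type of
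$x^*$. If $N=0$ there is nothing more to prove. Otherwise, since $|M^*|\le N/2$,
\[
\nu(x)\ge|M^*|-\frac{|M^*|}K-\frac{4|M^*|}K-\frac{N+1}K\ge\nu(x^*)-\frac{5N}K
\ge\nu(x^*)-\eta N .
\]
This completes the proof of Theorem~\ref{thm:tokens}.

\section{Approximation Schemes}\label{sec:algs}

We now prove Theorems~\ref{thm:cw} and~\ref{thm:rw}, one problem at a time.

\subsection{Max Cut}

In \MC\ we seek a bipartition of $V$ that is crossed by as many edges as possible.
By Theorem~\ref{thm:sketch}, it suffices to construct an $\eta$-accurate sketch
for $\eta=\eps/12$ within the claimed time.

\subsubsection*{Clique-width}

\begin{lemma}
If every node of the decomposition tree has at most $w$ classes, an
$\eta$-accurate sketch can be constructed in time $(1/\eta)^{O(w)}n^{O(1)}$.
\end{lemma}

\begin{proof}
Let $K=\lceil8/\eta^2\rceil$ and
$\mathcal G(D)=\{jD/K: j\in\mathbb Z,\ |j|\le K\}$. A state of $t$ is a vector
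$\sigma$ on $V_t$, constant on each class, with $\sigma(v)\in\mathcal G(D_t(v))$.
The only state of the root is zero. An update of $s$ is a vector $b$ on $V_s$,
constant on each class, with $b(v)\in\mathcal G(L_s(v))$. A node has at most
$(2K+1)^w$ states and at most as many updates. The vector $F_s(z)$ is constant on
each class and satisfies $|F_s(z)(v)|\le L_s(v)$, so (A1) holds.

Let $s$ be a child of $t$. As $D_s(v)=D_t(v)+L_s(v)$, we have
$|\sigma(v)+b(v)|\le D_s(v)$. To draw from $P_s(\sigma,b)$, round this number at
random to one of the two surrounding points of $\mathcal G(D_s(v))$, preserving its
expectation. This is done once for each class of $s$, independently. The estimate
at a leaf is its state.

If $\sigma(v)=jD_t(v)/K$, then $\sigma(v)+b(v)$ is within $2L_s(v)$ of the grid
point $jD_s(v)/K$. The variance of the rounding is the product of the distances to
the two surrounding points, so it is at most $2L_s(v)\cdot d(v)/K$. Under any
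policy, $R(v)$ is the sum of the rounding errors on the path to $v$, and each of
them has mean zero given the earlier ones. Therefore
\[
\E R(v)^2\le\sum_s2L_s(v)d(v)/K=2d(v)^2/K ,
\]
and $\E\|R\|_1\le2m\sqrt{2/K}\le\eta m$. \qed
\end{proof}

\subsubsection*{Rank-width and mim-width}
For these widths there are too many classes to keep a number for each one. We
store a random sample of the updates instead.

\begin{lemma}\label{lem:sample}
Let $k,\tau,S\ge1$. Suppose that the decomposition tree has height $H=O(\log n)$
and mim-width at most $k$, and that for every node $t$:
\begin{enumerate}
\item[(a)] there are at most $\tau$ distinct sets $N(u)\cap V_t$ with
$u\notin V_t$;
\item[(b)] for each $Y\subseteq V\setminus V_t$, the non-zero numbers
$|N(v)\cap Y|$ with $v\in V_t$ have at most $S$ scales.
\end{enumerate}
Then an $\eta$-accurate sketch can be constructed in time
$(2\tau)^{O(k/\eta^2)}\,2^{O(k^2S/\eta^4)}\,n^{O(1)}$.
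\end{lemma}

\begin{proof}
For $W\subseteq V_t$ and $Y\subseteq V\setminus V_t$ we have
\begin{equation}\label{eq:union}
|N(W)\cap Y|\le k\max_{v\in W}|N(v)\cap Y| .
\end{equation}
Indeed, take a minimal subset of $W$ with the same neighborhood in $Y$. Each of
its vertices has a private neighbor in $Y$. These pairs form an induced matching
of the cut graph, so the subset has at most $k$ vertices.

For a non-root node $s$, let $W_{s,i}$ be the set of $v\in V_s$ for which $L_s(v)$
has scale $i$. If this set is non-empty we call $(s,i)$ a \emph{record} of $s$. By
(b), a node has at most $S$ records.

\smallskip\noindent\emph{Updates.}
Fix a record, and put $W=W_{s,i}$, $a=|W|$, $D=2^i$ and $Y=N(W)\cap V_{s'}$. By
(\ref{eq:union}), $|Y|\le2kD$. Let $A$ be the $W\times Y$ adjacency matrix. The
restrictions of the vectors $F_s(z)$ to $W$ form the polytope
$\mathcal Z=\{Az:z\in[-1,1]^Y\}$. We construct a small net for it.

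Let $q=\lceil64k/\eta^2\rceil$ and $\theta=\eta aD/4$. List all vectors that equal
$|Y|/q$ times a signed sum of $q$ columns of $A$, with repetition allowed. By (a)
there are at most $(2\tau)^q$ of them. Given $z$, choose the columns $u$ uniformly
and independently, each with a random sign of mean $z_u$. The resulting vector has
mean $Az$, and each coordinate has variance at most $2D|Y|/q\le4kD^2/q$. Its
expected $\ell_1$-distance from $Az$ is at most $2aD\sqrt{k/q}\le\theta$. So every
point of $\mathcal Z$ is within $\theta$ of a listed vector.

By linear programming, replace each listed vector by an $\ell_1$-nearest point of
$\mathcal Z$. From these points choose greedily a maximal set $Z_{s,i}$ with
pairwise $\ell_1$-distances greater than $\theta$. Every point of $\mathcal Z$ is
within $3\theta\le\eta\sum_{v\in W}L_s(v)$ of $Z_{s,i}$. The Euclidean distances
in $Z_{s,i}$ are at least $\eta D\sqrt a/4$. Since $A$ has at most $2aD$ ones, a
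standard Gaussian vector $g$ satisfies
\[
\E\max_{y\in\mathcal Z}\ip gy=\E\|A^{\top}g\|_1\le\sqrt{|Y|\cdot2aD}\le2D\sqrt{ka}.
\]
Lemma~\ref{lem:facts}(\ref{f:sud}) now gives $|Z_{s,i}|\le2^{O(k/\eta^2)}$.

Let $B_s$ consist of the vectors that restrict to a member of $Z_{s,i}$ on each
$W_{s,i}$ and vanish elsewhere. Then (A1) holds, $|B_s|\le2^{O(kS/\eta^2)}$, and
$|b(v)|\le L_s(v)$ for all $b\in B_s$.

\smallskip\noindent\emph{States.}
Let $K=\lceil64/\eta^2\rceil$ and $M=8KkS$. After receiving its update, each
non-root node $s$ draws an independent \emph{priority} $g_s\in\{0,1,\dots\}$ with
$\Pr[g_s\ge\ell]=2^{-\ell}$. For $v\in W_{s,i}$, let $p_s(v)=2^{-\ell}$ be the
smallest power of two that is at least $\min\{1,K2^i/d(v)\}$. We say that $v$
\emph{selects} $s$ if $g_s\ge\ell$, which has probability $p_s(v)$. A vertex with
$L_s(v)=0$ never selects $s$.

Let $t$ lie in the subtree of $s$. The record $(s,i)$ is \emph{active at $t$} if
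some vertex of $W_{s,i}\cap V_t$ selects $s$. It is then also active at every node
between $s$ and $t$. A node $s$ is \emph{admitted} if at most $2M+S$ records are
active at $s$, counting the records of $s$ and of all its ancestors, admitted or
not. These notions depend only on the priorities.

If the priorities on the path from the root to $t$ have sum greater than $2H+K$,
the state of $t$ is \emph{fail}. Otherwise the state consists of these priorities,
together with the restriction $b_s|_{W_{s,i}}\in Z_{s,i}$ for every record $(s,i)$
that is active at $t$ and whose node $s$ is admitted. The state of a child is
determined by the state of its parent, its update and its own priority. This
defines the distributions $P_s$.

A state stores at most $2M+S$ records, because all of them are active at the
lowest admitted node of the path. The number of possible sequences of priorities
is at most $2^{3H+K}$. A node therefore has at most
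$1+2^{3H+K}2^{O(Mk/\eta^2)}\le2^{O(k^2S/\eta^4)}n^{O(1)}$ states, which gives the
time bound.

The estimate at a leaf $v$ is $0$ in the state fail. Otherwise it is the sum of
$b_s(v)/p_s(v)$ over the admitted nodes $s$ that $v$ selects. All these terms are
stored in the state.

\smallskip\noindent\emph{Most nodes are admitted.}
We claim that the expected number of records active at a node $t$ is at most $M$.
Let $U_j$ be the set of $v\in V_t$ for which $D_t(v)$ has scale $j$. By (b), at
most $S$ of these sets are non-empty. A vertex $v\in W_{s,i}\cap V_t$ lies in some
$U_j$, and then $p_s(v)\le2K2^{i-j}$. The probability that $(s,i)$ is active is
the maximum of $p_s(v)$ over these vertices. So the expectation is at most
\[
\sum_j2K2^{-j}\sum_s\ \sum_{i:\,W_{s,i}\cap U_j\ne\emptyset}2^i
\ \le\ \sum_j2K2^{-j}\sum_s2\,|N(U_j)\cap V_{s'}|
\ \le\ \sum_j2K2^{-j}\cdot2k2^{j+1}\ \le\ M .
\]
Here $s$ ranges over the path to $t$, and $j$ over the non-empty sets $U_j$. The
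first step bounds a geometric sum by twice its largest term. The second uses
(\ref{eq:union}) and the fact that the sets $V_{s'}$ partition $V\setminus V_t$.

The number of records of proper ancestors that are active at $s$ is independent of
$g_s$. It is a sum of independent variables with values in $[0,S]$ and has mean at
most $M$, so its variance is at most $SM$. By Chebyshev's inequality it exceeds
$2M$ with probability at most $S/M\le1/K$. Thus, given any value of $g_s$, the node
$s$ is admitted with probability at least $1-1/K$.

\smallskip\noindent\emph{Accuracy.}
Fix a policy and a leaf $v$. Let $\hat\pi$ be the sum of $b_s(v)/p_s(v)$ over all
nodes selected by $v$, regardless of admission and failure. Since $b_s$ is chosen
before $g_s$ is drawn, $\hat\pi-\sum_sb_s(v)$ is a sum of martingale differences.
The difference at $s$ is zero if $L_s(v)=0$ or $p_s(v)=1$. Otherwise its variance
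is at most $L_s(v)^2/p_s(v)\le2L_s(v)d(v)/K$. Hence
$\E|\hat\pi-\sum_sb_s(v)|\le d(v)\sqrt{2/K}$.

The terms of $\hat\pi$ from nodes that are not admitted have expected total
absolute value at most $\sum_sL_s(v)/K=d(v)/K$. Finally, a priority has mean $1$
and variance $2$. So $v$ is in the state fail with probability at most
$2H/(H+K)^2\le1/K$, and in that case $|R(v)|\le d(v)$. Altogether,
$\E|R(v)|\le4d(v)/\sqrt K$, and $\E\|R\|_1\le8m/\sqrt K\le\eta m$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:rw}]
We may assume $m\ge1$. Start with the given tree in the case of mim-width, and
with the tree from \cite{Oum} in the case of rank-width. Lemma~\ref{lem:balance},
with unit weights, gives a split tree of height $O(\log n)$. The complement of a
piece $(a,b)$ consists of $V\setminus V_a$ and $V_b$, so both widths at most
double.

For mim-width $k$, apply Lemma~\ref{lem:sample} with $2k$ in place of $k$, with
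$\tau=n$, and with $S=\lfloor\log n\rfloor+1$.

For rank-width $r$, all cut graphs have rank at most $r'=6r+2$. So the mim-width
is at most $r'$, and (a) holds with $\tau=2^{r'}$. To check (b), take vertices of
$V_t$ whose degrees into $Y$ have distinct scales of the same parity, in
increasing order. Each degree exceeds the sum of the earlier ones, so each vertex
has a neighbor in $Y$ that no earlier vertex has. Their rows are therefore
linearly independent, and (b) holds with $S=2r'$. Lemma~\ref{lem:sample} gives the
running time $2^{O(r^3/\eps^4)}n^{O(1)}$. \qed
\end{proof}

\subsection{Edge Dominating Set}

In \EDS\ we seek a smallest set of edges whose endpoints form a vertex cover. As
in \cite{Lampis}, we work with vertex covers and matchings. Give every vertex the
list $\{(0,0,0),(1,0,0)\}$, and make color $1$ compatible with itself. The
assignments are then the vertex covers $C$, and $\nu(C)$ is the matching number of
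$G[C]$.

Take a maximum matching of $G[C]$, and add an edge at each unmatched, non-isolated
vertex of $C$. This is an edge dominating set of size at most $|C|-\nu(C)$.
Conversely, an optimal solution is an edge cover of $G[C^*]$, where $C^*$ is its
set of endpoints. By Gallai's identity, $\OPT\ge|C^*|-\nu(C^*)$. Also
$|C^*|\le2\OPT$. With $\eta=\eps/2$, the family of Theorem~\ref{thm:tokens}
contains a cover $C$ with $|C|=|C^*|$ and $\nu(C)\ge\nu(C^*)-\eps\OPT$. Its best
member therefore gives a solution of size at most $(1+\eps)\OPT$.

\subsection{Equitable Coloring}

Following \cite{Lampis}, we call a proper $k$-coloring equitable if its classes
have equal size. We may assume $k\le n$. Take a split tree of height
$H=O(\log n)$, and let $\delta=\eps/(3H)$. In a proper coloring of a node $X$, the
\emph{profile} of a color class $C$ consists of the ports whose inner sets meet
$C$, and the integer $\lfloor k|C|/(\delta|X|)\rfloor$. The \emph{signature} of
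the coloring is the multiset of its $k$ profiles.

Forgetting the names of the colors is what removes the logarithm. Divide each of
the $k$ integers by $1/\eps$, with remainder. The quotients add up to at most
$3kH$. By Lemma~\ref{lem:facts}(\ref{f:part}), they form one of
$2^{O(\sqrt{kH})}\le2^{O(k+H)}$ multisets. The remainders and the sets of ports can
be chosen in at most $(2^{2w}/\eps)^k$ ways. So there are at most
$(1/\eps)^{O(k)}2^{O(kw)}n^{O(1)}$ signatures.

The table of a leaf contains one coloring. At an internal node, a candidate is a
proper coloring obtained by pairing the $k$ classes of an entry of one child with
those of an entry of the other. We keep one candidate for each signature that
occurs. To find these without trying $k!$ pairings, pair the classes of the first
entry one at a time, allowing only independent unions. Keep one partial pairing
for each set of used classes of the second entry and each multiset of profiles
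formed so far. The count above also bounds these multisets, so the running time is
as claimed.

Suppose that an equitable coloring exists. Going up the tree, replace its
restriction to each internal node $X$ by the table entry with the same signature,
naming the colors so that the profiles agree. By induction the restriction is a
candidate, so this entry exists. The coloring remains proper by
Lemma~\ref{lem:ports}(\ref{p:cut}). Each class size changes by at most
$\delta|X|/k$ in one step, and by at most $H\delta n/k=\eps n/(3k)$ in total. The
table of the root thus contains a coloring whose class sizes have ratio at most
$(1+\eps/3)/(1-\eps/3)\le1+\eps$. If it contains no such coloring, we report that
no equitable coloring exists.

\subsection{Capacitated Dominating Set}

Here each vertex has a capacity $\mathrm{cap}(v)$, which we may assume is at most
$n$. We seek a smallest set $C$ such that every other vertex can be assigned to a
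neighbor in $C$, with at most $\mathrm{cap}(v)$ vertices assigned to $v$. Give $v$
the list
\[
\{(1,0,0)\}\cup\{(0,j,1):0\le j\le\mathrm{cap}(v)\},
\]
and let colors $1$ and $2$ be the only compatible pair. Every vertex carries a
token, so every choice from the lists is an assignment. Let $C$ be the set of
vertices with a token of color $3$. A maximum matching of tokens dominates, within
the capacities, all but $n-|C|-\nu(x)$ vertices.

An optimal solution defines an assignment $x^*$ with $\OPT$ tokens of color $3$,
with $|x^*|\le2n$, and with $\nu(x^*)=n-\OPT$. With $\eta=\eps/2$, the family of
Theorem~\ref{thm:tokens} has a member with $|C|=\OPT$ that leaves at most $\eps n$
vertices undominated. Among the members that leave at most $\eps n$ vertices
undominated, we output one with the smallest $|C|$.

\subsection{Bounded Degree Deletion}

In \BDD\ we seek a largest set $C$ such that $G[C]$ has maximum degree at most
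$\Delta$; the solution is $V\setminus C$. Take a split tree of height
$H=O(\log n)$, and let $\delta=\eps/(4H)$. For $j\in\{0,\dots,n\}$, let $[j]$ be
$j$ rounded up to a power of $1+\delta$, with $[0]=0$. There are
$O(\log^2n/\eps)$ rounded values.

The \emph{signature} of a subset $C$ of a node $X$ consists of $|C|$ and the
values $[\,|C\cap I|\,]$ for the ports $(I,O)$ of $X$. For a vector $a$ of rounded
values indexed by the ports, the \emph{$a$-load} of $C$ is
\[
\max_{v\in C}\Bigl(|N(v)\cap C|+\sum_{(I,O):\ v\in I}a_{(I,O)}\Bigr),
\]
or $0$ if $C$ is empty. The table of a leaf contains both subsets. At an internal
node, the candidates are the unions of one entry from each child. For each
signature and each $a$ we keep a candidate of least $a$-load. This takes time
$(\frac{\log n}{\eps})^{O(w)}n^{O(1)}$.

We turn an optimal set into an entry of the root, one depth at a time. Suppose
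that $G[C]$ has maximum degree $D$, and that $C$ restricts to a table entry on
every node of depth $i+1$. For each internal node $X$ of depth $i$, put
$a_{(I,O)}=[\,|C\cap O|\,]$. By Lemma~\ref{lem:ports}(\ref{p:cut}), the candidate
$C\cap X$ has $a$-load at most $(1+\delta)D$. Replace all these candidates
simultaneously by the entries kept for their signatures and vectors $a$. The
resulting set $C'$ has the same size as $C$.

If $X$ is a replaced node and $v\notin X$, then $N(v)\cap X$ is a disjoint union
of inner sets. Hence $|N(v)\cap C'\cap X|\le(1+\delta)|N(v)\cap C\cap X|$. A vertex
of $C'$ outside all replaced nodes thus has degree at most $(1+\delta)D$ in
$G[C']$. For $v\in C'\cap X$ we get
\[
|(N(v)\cap C')\setminus X|\le(1+\delta)\,|(N(v)\cap C)\setminus X|
\le(1+\delta)\sum_{(I,O):\ v\in I}a_{(I,O)} .
\]
So the degree of $v$ is at most $1+\delta$ times the $a$-load of $C'\cap X$, and
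hence at most $(1+\delta)^2D$. After $H$ rounds we have an entry of the root with
the optimal size and maximum degree at most
$(1+\delta)^{2H}\Delta\le(1+\eps)\Delta$. We output the complement of a largest
entry that meets this degree bound. This completes the proof of
Theorem~\ref{thm:cw}.

\section{Conclusions}

Approximating prices, rather than only counters, gives a single-exponential scheme
for \MC\ on clique-width, and it extends to rank-width and mim-width. Several
questions remain. We do not know whether the factor $\log w$ can be removed for
\EDS\ and \CDS. In our proof it comes from the number of levels needed before all
ports are concentrated at once. For \BDD\ we have not improved the running time of
\cite{Lampis}. The degree bound there must hold at every vertex, while both of our
tools control only a sum of errors. Finally, it would be interesting to know
whether \MC\ has an EPTAS on graphs of bounded mim-width, as it does on interval
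graphs \cite{AA}.

\end{document}
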